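\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\title{On the number of diamonds in $D_k$-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized diamond $D_k$ is the poset with a least element, a greatest
element and $k$ pairwise incomparable elements between them. For $l<k$ let
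$La(n,D_k,D_l)$ be the largest number of copies of $D_l$ in a $D_k$-free family
$\cF\subseteq 2^{[n]}$. Gerbner, Keszegh and Patk\'os found its order of
magnitude in $n$, but their bounds differ by a factor exponential in $k$.

Let $L(n)$ be the largest trinomial coefficient of order $n$. We prove that
$La(n,D_k,D_l)=(1+o(1))\binom{k-1}{l}L(n)$ whenever $k\to\infty$, $k=o(n)$ and
$l=o(\sqrt k)$. For all $l<k\le n/10$ the same formula holds up to a factor
$(\log k)^{1+o(1)}$. We also improve the lower bound on the number of
$3$-chains in a diamond-free family from $(1/3+o(1))L(n)$ to $(1/2-o(1))L(n)$.
\end{abstract}

\section{Introduction}

Extremal set theory asks how large a family of subsets of $[n]=\{1,\dots,n\}$
can be if some configuration is excluded. Sperner \cite{S} showed that a family
with no two sets in inclusion has at most $\binom{n}{\lfloor n/2\rfloor}$
members. Erd\H os \cite{E} proved that the $k$ largest layers of $2^{[n]}$ form
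a largest family with no chain of $k+1$ sets. Katona and Tarj\'an \cite{KT}
proposed to exclude an arbitrary poset in place of a chain.

\begin{defn}
Let $P$ be a finite poset. A family $\cG$ is a \textit{copy} of $P$ if some
bijection $\phi:P\to\cG$ satisfies $\phi(p)\subseteq\phi(q)$ for all $p\le q$.
A family is \textit{$P$-free} if none of its subfamilies is a copy of $P$. The
largest size of a $P$-free family $\cF\subseteq2^{[n]}$ is denoted by $La(n,P)$.
\end{defn}

We write $P_k$ for the chain on $k$ elements, and $D_k$ for the poset on the
elements $a,b_1,\dots,b_k,c$ with $a<b_i<c$ for every $i$. Thus $D_1=P_3$, and
$D_2$ is the \textit{diamond}. Griggs, Li and Lu \cite{GLL} found the
asymptotics of $La(n,D_k)$ for most $k$, but not for $k=2$. For the diamond,
Gr\'osz, Methuku and Tompkins \cite{GMT} proved the upper bound
$(2.2072+o(1))\binom{n}{\lfloor n/2\rfloor}$, and Tompkins \cite{T} recently
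gave a construction of size $(2.1479\ldots+o(1))\binom{n}{\lfloor n/2\rfloor}$.

Gerbner, Keszegh and Patk\'os \cite{GKP} introduced the version of the problem
in which one counts copies of a second poset instead of members.

\begin{defn}
Let $c(Q,\cF)$ be the number of subfamilies of $\cF$ that are copies of $Q$,
and let
$$La(n,P,Q):=\max\{c(Q,\cF):\cF\subseteq2^{[n]},\ \cF\text{ is $P$-free}\}.$$
\end{defn}

Put
$$L(n):=\max_{n_1+n_2+n_3=n}\frac{n!}{n_1!\,n_2!\,n_3!}.$$
The maximum is attained when $n_1,n_2,n_3$ differ by at most one. A theorem of
Katona \cite{K} states that $La(n,P_3,P_2)=L(n)$. The same quantity governs the
count of diamonds.

\begin{theorem}[Gerbner, Keszegh, Patk\'os \cite{GKP}]\label{old}
For fixed $k>l$ we have
$$\binom{k-1}{l}L(n-k+1)\le La(n,D_k,D_l)\le O(k^2)\binom{k-1}{l}L(n).$$
\end{theorem}

Since $L(n-k+1)=(3^{-(k-1)}+o(1))L(n)$, these bounds give the order of magnitude
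in $n$ but leave the dependence on $k$ open. For example, they do not decide
whether the maximum number of $3$-chains in a $D_k$-free family, divided by
$L(n)$, tends to zero or to infinity with $k$. Our main result settles this and
gives the asymptotics.

\begin{theorem}\label{main}
Let $k=k(n)$ and $l=l(n)\ge1$ satisfy $k\to\infty$, $k=o(n)$ and $l=o(\sqrt k)$.
Then
$$La(n,D_k,D_l)=(1+o(1))\binom{k-1}{l}L(n).$$
\end{theorem}

It follows from two bounds that also apply when $k$ is fixed.

\begin{theorem}\label{bounds}
Let $1\le l<k$.

\smallskip
\textbf{(i)} If $k\le n/10$, then, with an absolute implied constant,
$$La(n,D_k,D_l)\le\left(1+O\left(\frac kn\right)\right)\binom{k-1}{l}L(n).$$

\smallskip
\textbf{(ii)} For every integer $r$ with $2\le r\le n/(3k)$,
$$La(n,D_k,D_l)\ge
\left(1-\frac5r-26\,l\sqrt{\frac{\ln r}{k}}\right)\binom{k-1}{l}L(n).$$
\end{theorem}

Taking $l=1$ and $r=k$ gives the following.

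\begin{corollary}
If $k\ge2$ and $n\ge10k^2$, then
$La(n,D_k,P_3)=\left(k+O(\sqrt{k\log k})\right)L(n)$.
\end{corollary}

When $l$ is close to $k$, it is not enough for a typical interval of the family
to be nearly full. For $l=k-1$, only intervals with exactly $k-1$ interior
members contribute. A different construction deals with this and loses only a
factor that is almost logarithmic in $k$.

\begin{theorem}\label{all}
There is a positive function $\lambda(k)$, with $\lambda(k)=(\log k)^{1+o(1)}$
as $k\to\infty$, such that for all $1\le l<k\le n/10$ we have
$$La(n,D_k,D_l)\ge\frac1{\lambda(k)}\binom{k-1}{l}L(n).$$
\end{theorem}

Finally, we give a bound that is useful for small $k$. It improves the lower
bound of Theorem \ref{old} for every fixed pair $k>l$.

\begin{theorem}\label{small}
For fixed $1\le l<k$ we have
$$La(n,D_k,D_l)\ge\left(2^{-l}-o(1)\right)\binom{k-1}{l}L(n).$$
\end{theorem}

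\begin{remark}
Our results do not determine the leading constant when $k$ is fixed. In the
smallest case they place $La(n,D_2,P_3)/L(n)$ between $1/2-o(1)$ and $1+o(1)$.
\end{remark}

\begin{problem}
Is it true that $La(n,D_2,P_3)=(1/2+o(1))L(n)$?
\end{problem}

We use the following notation in all the proofs.

\begin{notation}
A \textit{pair} of $\cF$ is an ordered pair $(A,C)$ of members with
$A\subsetneq C$. For such a pair put
$$m(A,C):=|\{B\in\cF:A\subsetneq B\subsetneq C\}|.$$
We fix integers $n_1,n_2,n_3$ that differ by at most one and have sum $n$. A
\textit{random pair} is chosen uniformly from the $L(n)$ pairs of sets
$A\subseteq C\subseteq[n]$ with $|A|=n_1$ and $|C|=n_1+n_2$.
\end{notation}

\begin{remark}
A family of $l+2$ sets is a copy of $D_l$ exactly when it has a least and a
greatest member. Hence $\cF$ is $D_k$-free if and only if $m(A,C)\le k-1$ for
all its pairs, and
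\begin{equation}\label{count}
c(D_l,\cF)=\sum_{(A,C)}\binom{m(A,C)}{l}.
\end{equation}
\end{remark}

\noindent\textbf{Structure of the paper.}
Section \ref{upper} contains the proof of Theorem \ref{bounds} (i). In Section
\ref{cons} we give the construction for part (ii) and deduce Theorem \ref{main}.
Theorems \ref{all} and \ref{small} are proved in Sections \ref{exact} and
\ref{last}.

\section{The upper bound}\label{upper}

We use the following inequality of Hoeffding \cite{H}. If $X$ is the number of
ones in $g$ random draws from a population of zeros and ones, made with or
without replacement, then
\begin{equation}\label{hoeff}
\mathbb P(|X-\mathbb EX|\ge d)\le2e^{-2d^2/g}.
\end{equation}

By \eqref{count}, Theorem \ref{bounds} (i) follows from the next proposition.
Its proof is a variant of Lubell's chain argument \cite{L}.

\begin{proposition}\label{pairs}
If $2\le k\le n/10$, then a $D_k$-free family $\cF\subseteq2^{[n]}$ has at most
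$(1+O(k/n))L(n)$ pairs.
\end{proposition}

\begin{proof}
Call a pair $(A,C)$ \textit{central} if $n/4<|A|<2n/5$ and $3n/5<|C|<3n/4$.
Suppose that $A\subseteq C$ is chosen uniformly from all $3^n$ possibilities.
Then $|A|$ and $|C|$ are binomial with means $n/3$ and $2n/3$. By \eqref{hoeff},
at most $4e^{-2n/225}3^n$ pairs are not central. As $L(n)\ge3^n/(n+1)^2$, this
is $O(L(n)/n)$.

Let $N$ be the number of central pairs of $\cF$, and choose a maximal chain of
$2^{[n]}$ uniformly at random. For a central pair $(A,C)$, let $E_{A,C}$ be the
event that the chain contains $A$ and $C$ but no member of $\cF$ strictly
between them. If this event occurs, then $A$ is the last member of $\cF$ on the
chain with size less than $n/2$, and $C$ is the next member. So these events are
pairwise disjoint.

The chain contains both $A$ and $C$ with probability
$$\frac{|A|!\,|C\setminus A|!\,(n-|C|)!}{n!}\ge\frac1{L(n)}.$$
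Given this, it contains a fixed set $B$ with $A\subsetneq B\subsetneq C$ with
probability
$$\binom{|C\setminus A|}{|B\setminus A|}^{-1}\le\frac1{|C\setminus A|}\le\frac5n.$$
At most $k-1$ such sets $B$ belong to $\cF$. Therefore
$$1\ge\sum_{(A,C)\text{ central}}\mathbb P(E_{A,C})
\ge\frac{N}{L(n)}\left(1-\frac{5k}{n}\right).$$
Since $5k/n\le1/2$, we obtain $N\le(1+10k/n)L(n)$.
\end{proof}

\section{Proof of Theorem \ref{bounds} (ii): Construction}\label{cons}

We need a family that contains almost every random pair and has almost $k-1$
members between its two sets, but never more. The middle sets will form a
residue class of a weighted sum, as in the codes of Graham and Sloane \cite{GS}.
All the elements that extend a given bottom set to a middle set will then lie in
one of a few fixed blocks. So it will be enough to control the intersections of
the bottom and top sets with these blocks.

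Put $y=\sqrt{k\ln r}$ and note that $y>1.17$. We may assume $26ly<k$, since
otherwise the claimed bound is negative. Let
$$d=\lceil\sqrt3\,y\rceil\qquad\text{and}\qquad g=3(k-2-2d).$$
Then
\begin{equation}\label{params}
4d+2\le4\sqrt3\,y+6\le13y<\frac k2\qquad\text{and}\qquad l<\frac k2.
\end{equation}
In particular $0<g<3k$. As $3kr\le n$, we can fix pairwise disjoint sets
$G_1,\dots,G_{r-1}\subseteq[n]$, each of size $g$. For $Z\subseteq[n]$ define
$$\sigma(Z)=\sum_{j=1}^{r-1}j\,|Z\cap G_j|\pmod r.$$
Write $a=n_1$ and $c=n_1+n_2$, so that $a+1<c$. Choose a residue $s$ such that
at most a $1/r$ fraction of the $a$-element sets $A$ have $\sigma(A)=s$. Call a
set $Z$ \textit{even} if
$$\left||Z\cap G_j|-\frac{g|Z|}{n}\right|\le d\qquad\text{for all }1\le j\le r-1.$$
Our family is $\cF=\cA\cup\cB\cup\cC$, where
\begin{align*}
\cA&=\{A\subseteq[n]:|A|=a,\ A\text{ is even},\ \sigma(A)\ne s\},\\
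\cB&=\{B\subseteq[n]:|B|=a+1,\ \sigma(B)=s\},\\
\cC&=\{C\subseteq[n]:|C|=c,\ C\text{ is even}\}.
\end{align*}

\begin{claim}\label{between}
If $A\in\cA$, $C\in\cC$ and $A\subseteq C$, then $k-3-4d\le m(A,C)\le k-1$.
\end{claim}

\begin{proof}
Let $j\in\{1,\dots,r-1\}$ be congruent to $s-\sigma(A)$ modulo $r$. For
$x\notin A$ we have $A\cup\{x\}\in\cB$ if and only if $x\in G_j$. Hence
$$m(A,C)=|C\cap G_j|-|A\cap G_j|.$$
Both sets are even, so this number is within $2d$ of $gn_2/n$. Moreover
$|gn_2/n-g/3|\le g/n\le1$, and $g/3=k-2-2d$. The claim follows.
\end{proof}

The family lies in three layers, so every other pair of $\cF$ has no member
strictly between its two sets. Thus $\cF$ is $D_k$-free.

\begin{claim}\label{most}
A random pair $(A,C)$ satisfies $A\in\cA$ and $C\in\cC$ with probability at
least $1-5/r$.
\end{claim}

\begin{proof}
Each of $A$ and $C$ is uniformly distributed in its layer. So each of the
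$2(r-1)$ numbers $|A\cap G_j|$ and $|C\cap G_j|$ counts the ones in $g$ draws
without replacement. By \eqref{hoeff}, it differs from its mean by more than $d$
with probability at most
$$2e^{-2d^2/g}\le2e^{-6k\ln r/(3k)}=\frac2{r^2}.$$
Hence both sets are even with probability at least $1-4/r$. Finally,
$\sigma(A)=s$ has probability at most $1/r$.
\end{proof}

By \eqref{params} we have $k-1-i>k/2>4d+2$ for $0\le i<l$. Therefore
$$\binom{k-3-4d}{l}\bigg/\binom{k-1}{l}
=\prod_{i=0}^{l-1}\left(1-\frac{4d+2}{k-1-i}\right)
\ge1-\frac{2l(4d+2)}{k}\ge1-\frac{26ly}{k}.$$
Together with \eqref{count} and Claims \ref{between} and \ref{most}, this gives
$$c(D_l,\cF)\ge\left(1-\frac5r-\frac{26ly}{k}\right)\binom{k-1}{l}L(n),$$
which is the required bound. \qed

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Theorem \ref{bounds} (i). For the lower bound apply part (ii)
with
$$r=\left\lfloor\min\left\{\frac n{3k},\frac{\sqrt k}{l}\right\}\right\rfloor.$$
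The assumptions give $r\to\infty$, and
$l\sqrt{(\ln r)/k}\le\sqrt{\ln r}/r\to0$.
\end{proof}

\section{Proof of Theorem \ref{all}}\label{exact}

Here we construct a family with exactly $k-1$ members between every bottom set
and every top set containing it. We will fix the sizes of the intersections of
these sets with a few short blocks. The middle sets will then be counted by
products of binomial coefficients, so we first show that $k-1$ is a sum of such
products.

\subsection{A lemma on sums of binomial coefficients}

Given positive integers $m_1,\dots,m_s$, a \textit{profile} is an integer vector
$\mathbf i=(i_1,\dots,i_s)$ with $0\le i_j\le m_j$ for all $j$. Its
\textit{weight} is $w(\mathbf i)=\prod_j\binom{m_j}{i_j}$. The weight of a set
of profiles is the sum of the weights of its elements. The proof below is the
usual completeness argument for subset sums.

\begin{lemma}\label{sums}
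Suppose that $m_j\le2^{m_1+\dots+m_{j-1}}$ for every $j$ (in particular
$m_1=1$). Then every integer $N$ with $0\le N<2^{m_1+\dots+m_s}$ is the weight
of a set of nonzero profiles.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$ the only value is $N=0$, and the empty set
works. Let $s\ge1$, and put $m=m_s$ and $S=2^{m_1+\dots+m_{s-1}}$.

By induction, a set of nonzero profiles with last coordinate $0$ can have any
weight in $\{0,\dots,S-1\}$. For $1\le i\le m$, a set of profiles with last
coordinate $i$ can have weight $q\binom mi$ for any $q\in\{0,\dots,S\}$. Indeed,
the values $q<S$ come from the induction hypothesis, and $q=S$ is obtained by
taking all these profiles.

Let $T_t=S\sum_{i=0}^t\binom mi$. We show that for $0\le t\le m$, every integer
in $[0,T_t)$ is the weight of a set of nonzero profiles with last coordinate at
most $t$. We have seen this for $t=0$. Suppose it holds for some $t<m$. Since
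$m\le S$, we have
$$\binom m{t+1}\le m\binom mt\le T_t.$$
So the translates of $[0,T_t)$ by $q\binom m{t+1}$, for $q=0,\dots,S$, cover
$[0,T_{t+1})$. This proves the statement for $t+1$. As $T_m=S2^m$, the lemma
follows.
\end{proof}

\subsection{The construction}

Start with $\lceil\log_2k\rceil$ and apply the map
$m\mapsto\lceil\log_2m\rceil$ repeatedly until $1$ is reached. List the numbers
obtained in increasing order as
$$1=m_1<m_2<\dots<m_s=\lceil\log_2k\rceil,$$
and let $M$ be their sum. We have $m_j\le2^{m_{j-1}}$ for $j\ge2$, and
$k-1<2^M$. So Lemma \ref{sums} gives a set $I$ of nonzero profiles of weight
exactly $k-1$.

Since $m_{j-1}\le2m_j/3$, we have $M\le3m_s\le3(k-1)$. Hence $n':=n-3M\ge3$.
Partition $[n]$ into sets $G_1,\dots,G_s,R$ with $|G_j|=3m_j$ and $|R|=n'$.
Choose $a'<c'$ so that $a'$, $c'-a'$ and $n'-c'$ differ by at most one. Let
$\cF=\cA\cup\cB\cup\cC$, where
\begin{align*}
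\cA&=\{A:|A\cap R|=a',\ |A\cap G_j|=m_j\text{ for all }j\},\\
\cB&=\{B:|B\cap R|=a',\ (|B\cap G_j|-m_j)_{j=1}^s\in I\},\\
\cC&=\{C:|C\cap R|=c',\ |C\cap G_j|=2m_j\text{ for all }j\}.
\end{align*}

\begin{claim}\label{full}
If $A\in\cA$, $C\in\cC$ and $A\subseteq C$, then $m(A,C)=k-1$. Moreover, $\cF$
is $D_k$-free.
\end{claim}

\begin{proof}
Each of $\cA$ and $\cC$ lies in one layer, so the members strictly between $A$
and $C$ belong to $\cB$. Such a member agrees with $A$ on $R$. For some
$\mathbf i\in I$ it is obtained from $A$ by adding, for every $j$, exactly $i_j$
of the $m_j$ elements of $(C\setminus A)\cap G_j$. Every set obtained in this
way is in $\cB$. It differs from $A$ because $\mathbf i\ne\mathbf0$, and from
$C$ because $a'<c'$. Thus $m(A,C)=\sum_{\mathbf i\in I}w(\mathbf i)=k-1$.

Every member of $\cF$ contains a member of $\cA$ and is contained in a member of
$\cC$. So for any pair $(X,Y)$ of $\cF$ there are $A\in\cA$ and $C\in\cC$ with
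$A\subseteq X\subsetneq Y\subseteq C$. Then $m(X,Y)\le m(A,C)=k-1$.
\end{proof}

The number of pairs $(A,C)$ with $A\in\cA$ and $C\in\cC$ is
$$L(n')\prod_{j=1}^s\frac{(3m_j)!}{(m_j!)^3}.$$
Pascal's identity for trinomial coefficients gives $L(t)\le3L(t-1)$, so
$L(n')\ge27^{-M}L(n)$. Put $p_m=27^{-m}(3m)!/(m!)^3$. Then $p_1=2/9$ and
$$\frac{p_{m+1}}{p_m}=\frac{(3m+1)(3m+2)}{9(m+1)^2}\ge\frac m{m+1},$$
so $p_m\ge2/(9m)$. By \eqref{count} and Claim \ref{full} we conclude that
$$c(D_l,\cF)\ge\frac1{\lambda(k)}\binom{k-1}{l}L(n),
\qquad\text{where}\qquad\lambda(k)=\prod_{j=1}^s\frac{9m_j}{2}.$$

It remains to estimate $\lambda(k)$. Its last factor is $\Theta(\log k)$. The
other factors are $O(\log\log k)$. There are $O(\log\log\log k)$ of them,
because $m_{j-1}\le2m_j/3$. Their product is therefore $(\log k)^{o(1)}$, and
$\lambda(k)=(\log k)^{1+o(1)}$. \qed

\section{Proof of Theorem \ref{small}}\label{last}

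The two lower layers of our last family come from the block construction of
Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite[Section 3]{GMNPV}. They use it
in the middle of $2^{[n]}$, whereas we place it at height $n/3$. We include the
short verification.

Fix positive integers $K$ and $t$. For large $n$ take pairwise disjoint sets
$H_1,\dots,H_t\subseteq[n]$, each of size $K+k-1$. For $Z\subseteq[n]$, let
$j(Z)$ be the least $j$ with $|Z\cap H_j|\in\{K,K+1\}$, if there is one. Let
$\cF=\cA\cup\cB\cup\cC$, where
\begin{align*}
\cA&=\{A:|A|=n_1,\ j(A)\text{ exists and }|A\cap H_{j(A)}|=K\},\\
\cB&=\{B:|B|=n_1+1,\ j(B)\text{ exists and }|B\cap H_{j(B)}|=K+1\},\\
\cC&=\{C:|C|=n_1+n_2\}.
\end{align*}

\begin{claim}\label{covers}
Let $A\in\cA$ and $x\notin A$. Then $A\cup\{x\}\in\cB$ if and only if
$x\in H_{j(A)}$.
\end{claim}

\begin{proof}
Put $B=A\cup\{x\}$. If $x\in H_{j(A)}$, then $j(B)=j(A)$ and $B\in\cB$. Suppose
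that $x\notin H_{j(A)}$ and $B\in\cB$. Then $|B\cap H_{j(A)}|=K$, which forces
$j(B)<j(A)$. But $|B\cap H_{j(B)}|=K+1$ implies
$|A\cap H_{j(B)}|\in\{K,K+1\}$. This contradicts the minimality of $j(A)$.
\end{proof}

So every member of $\cA$ lies in exactly $k-1$ members of $\cB$. As $\cF$ lies
in three layers, it is $D_k$-free.

Now take a random pair $(A,C)$ and let $n\to\infty$. The numbers $|A\cap H_j|$
converge jointly in distribution to independent binomial variables with
parameters $K+k-1$ and $1/3$. Let $q_0$ and $q_1$ be the probabilities that such
a variable equals $K$ and $K+1$, respectively. Then $q_1/q_0=(k-1)/(2K+2)$, and
$$\mathbb P(A\in\cA)\to\rho(K,t):=\frac{q_0}{q_0+q_1}
\left(1-(1-q_0-q_1)^t\right).$$
Given $A\in\cA$, any $l$ specified elements of $H_{j(A)}\setminus A$ all lie in
$C$ with probability $2^{-l}+o(1)$, uniformly in $A$. By Claim \ref{covers} and
\eqref{count},
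$$c(D_l,\cF)=\left(\rho(K,t)\,2^{-l}+o(1)\right)\binom{k-1}{l}L(n).$$
Choosing first $K$ and then $t$ large makes $\rho(K,t)$ arbitrarily close to
$1$. This proves Theorem \ref{small}. \qed

\end{document}
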